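\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\GFT}{\operatorname{GFT}}
\newcommand{\GSOM}{\operatorname{GSOM}}
\newcommand{\GBOM}{\operatorname{GBOM}}
\newcommand{\OPTS}{\operatorname{OPT}_{S}}
\newcommand{\OPTB}{\operatorname{OPT}_{B}}
\newcommand{\dd}{\,\mathrm d}

\title{Promoting Agents at Random: A Short Proof of the Tight $e$-Approximation for Gains from Trade in Matching Markets}
\author{Claude}
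\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bei, Wu, and Zhou recently proved that the Generalized Random-Offerer (GRO) mechanism obtains a $1/e$ fraction of first-best gains from trade in every downward-closed matching market with independent types, and that this constant is tight.
Their proof analyzes a two-dimensional region for each edge, sets prices on its sections, and assembles the prices into truthful auctions.
We give a proof, in the same generality, in which one coupling replaces these three steps.
We promote each agent to a better quantile at random, leaving the prior unchanged, and keep the first-best trades whose two endpoints are both promoted.
Each trade survives with probability $1/e$, and a single integration finishes the argument.
We also give a shorter verification of their tight example.
\end{abstract}

\section{Introduction}

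In a two-sided market, a trade between a buyer and a seller creates surplus equal to the buyer's value minus the seller's cost.
The total surplus is called the \emph{gains from trade} (GFT), and its expected maximum under full information is the \emph{first best}.
When types are private, Myerson and Satterthwaite~\cite{MS83} showed that incentive compatibility, individual rationality, and budget balance generally put the first best out of reach, even with one buyer and one seller.
One therefore asks what fraction of it a simple mechanism can secure.

For bilateral trade, Deng et al.~\cite{DMSW22} obtained the first constant fraction, using the \emph{random-offerer mechanism}, in which a fair coin decides who names the price.
Fei~\cite{Fei22} raised the guarantee to $1/3.15$, Hartline and Wang~\cite{HW25} gave a geometric proof of that bound, and Jo~\cite{Jo26} reached $1/\pi$.

In a \emph{matching market}, many agents trade along the edges of a bipartite graph.
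For this setting, Br\"ustle et al.~\cite{BCWZ17} defined the Generalized Sellers-Offering Mechanism (GSOM) and the Generalized Buyers-Offering Mechanism (GBOM).
Choosing between them with a fair coin gives the \emph{Generalized Random-Offerer} (GRO) mechanism.
Babaioff et al.~\cite{BRTW26} proved a $1/3.15$ guarantee for GRO under any downward-closed constraint.
Bei, Wu, and Zhou~\cite{BWZ26} then showed that the exact constant is $1/e$, which also improved the bilateral bound.

Both matching-market proofs split the market into bilateral problems and then combine the local solutions into an auction.
We show that the tight bound needs neither step.

\subsection{Our Results}

We give a new proof of the following theorem.

\begin{theorem}[Bei, Wu, and Zhou~\cite{BWZ26}, informal]
GRO secures a $1/e$ fraction of first-best GFT in every downward-closed matching market with independent types, and no larger constant is valid for this class.
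\end{theorem}

The formal statements are Theorems~\ref{thm:main} and~\ref{thm:tight}.
As in~\cite{BWZ26}, the distributions may be irregular, unbounded, or have atoms; they only need finite means.
The approximation proof is Section~\ref{sec:approx}.
Its only prerequisites are standard properties of ironed virtual values.
Appendix~\ref{app:standard} proves these, together with the known incentive and budget properties of GRO, so no step depends on an outside lemma about trade.

\subsection{Technical overview}

Describe each type by a uniform rank in $(0,1)$, with small ranks for high values and low costs.
GSOM and GBOM each maximize a virtual surplus, and their GFT is at least that maximum.
Our task is to bound the first best by the two expected maxima, $\OPTS$ and $\OPTB$.

\paragraph{Promoting agents.}
Compute the first-best matching.
Then, with probability $\theta$, \emph{promote} each buyer by multiplying her rank by $\theta$; otherwise move her rank linearly into $(\theta,1)$.
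Treat the sellers likewise with a parameter $\eta$.
The new ranks are again independent and uniform.
The first-best edges with two promoted endpoints form a feasible matching, so their expected virtual surplus at the new ranks is a lower bound on $\OPTS$ or $\OPTB$.
This matching need not come from a truthful auction, or even be a function of the new ranks.

This observation is the source of the simplification.
It takes the place of the edge-selection regions, the section benchmarks, and the auction construction of~\cite[Sections~3.1--3.3]{BWZ26}, along with the measurable choice of prices and the randomization at atoms that the construction requires.

\paragraph{Moving the promotion from sellers to buyers.}
Set $\theta=e^{-h}$ and $\eta=e^{h-1}$, so each edge survives with probability $1/e$.
Let $V(h)$ and $C(h)$ be the expected total value and cost of the first-best traders at their promoted ranks.
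Then the first best is $V(0)-C(1)$, and the coupling yields
\[
  V-V'-C\le e\OPTS,\qquad V-C-C'\le e\OPTB .
\]
Weighted by $1-h$ and $h$, the left sides add up to the derivative of $-(1-h)V-hC$.
Integrating gives the guarantee.

\paragraph{Tightness.}
We use the market of~\cite{BWZ26}, in which many capped-exponential trades compete with one deterministic trade.
Three tail probabilities and the weak law of large numbers are enough to analyze it.

\subsection{Other related work}

\paragraph{Second-best guarantees.}
The \emph{second best} is the largest GFT compatible with the incentive, participation, and budget constraints.
It is at least half of the first best in bilateral trade~\cite{LQRW26}, in matching markets~\cite{BLWZ26,LQW26}, and in the multidimensional markets of Bergemann et al.~\cite{BCWWX26}.
GRO obtains half of the second best~\cite{BCWZ17}, so this route gives it a guarantee of $1/4$.

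\paragraph{Technical connections.}
The closest work is~\cite{BWZ26}, and we take two things from it besides the statement.
One is the tight example.
The other is the choice of scales $(e^{-h},e^{h-1})$ and weights $(1-h,h)$: our differentiation in $h$ is the calculation behind their exponential scale identity, carried out once for the whole market.
Contracting ranks on both sides and selecting a subset of the first-best matching appear earlier in Bei et al.~\cite{BLWZ26}, and rescaled quantiles already drive the bilateral analyses~\cite{DMSW22,Fei22,HW25}.
Comparing first-best GFT with the one-sided benchmarks in matching markets is due to Babaioff et al.~\cite{BRTW26}.

The ingredients of our coupling are also familiar.
Resampling types while preserving the prior is used by Hartline and Lucier~\cite{HL10}, and random thinning of an optimal solution is standard for fractionally subadditive functions~\cite{Feige09}.
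Our contribution is to use them in place of the edge-by-edge analysis.

\section{Preliminaries}

We follow the model and conventions of~\cite{BWZ26}.

\subsection{Model and notation}

A market has finitely many buyers $i$ and sellers $j$, and a nonempty family $\cF$ of feasible matchings between them.
The family is \emph{downward closed}: every subset of a member is a member.
The values $v_i$ and costs $c_j$ are independent and nonnegative, with known distributions and finite means.
The GFT of a matching $M$ is $\sum_{(i,j)\in M}(v_i-c_j)$.
We write $M^*$ for the feasible matching of largest GFT and $\FB$ for its expected GFT.
Every maximization over $\cF$ breaks ties by one fixed order.

Utilities are quasilinear.
A mechanism is \emph{dominant-strategy incentive compatible} (DSIC) if truthful reporting is optimal whatever the others report.
It is \emph{ex-post individually rational} (IR) if a truthful agent never has negative utility.
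It is \emph{ex-ante weakly budget balanced} (WBB) if, under truthful reports, it collects at least as much as it pays in expectation.

We generate the types from independent \emph{ranks} $\rho_i,\sigma_j$, uniform on $(0,1)$, by
\[
  v_i=Q_i(\rho_i),\qquad c_j=Q_j(\sigma_j).
\]
The quantile functions are left-continuous, with $Q_i$ nonincreasing and $Q_j$ nondecreasing.

\paragraph{Monotonicity.}
If the value of a buyer matched in $M^*$ rises, all matchings that cover her gain the same amount and the others gain nothing.
Hence $M^*$ does not change.
The same holds when the cost of a matched seller falls, and when values or costs are replaced by other scores.

\subsection{One-sided benchmarks}

\paragraph{Ironed virtual values and costs.}
Put $R_i(t)=tQ_i(t)$ and $K_j(t)=tQ_j(t)$, extended to $t=0,1$ by their limits; $K_j(1)$ may be infinite.
Let $\overline R_i$ be the least concave majorant of $R_i$ and $\underline K_j$ the greatest convex minorant of $K_j$.
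Denote their left derivatives on $(0,1)$ by $\Phi_i$ and $\Psi_j$.
A report is scored by the nondecreasing functions
\[
  \overline\phi_i(v)=\sup\{\Phi_i(t):Q_i(t)\le v\},\qquad
  \overline\psi_j(c)=\inf\{\Psi_j(t):Q_j(t)\ge c\},
\]
where $\sup\varnothing=-\infty$ and $\inf\varnothing=+\infty$.

\paragraph{GSOM and GBOM.}
GSOM selects the matching $M\in\cF$ that maximizes $\sum_{(i,j)\in M}(\overline\phi_i(v_i)-c_j)$.
GBOM does the same for $\sum_{(i,j)\in M}(v_i-\overline\psi_j(c_j))$.
In both, a matched buyer pays the infimum of her winning reports, a matched seller receives the supremum of hers, and nobody else has a transfer.
Let $\Pi_S(\GSOM)$ be the expected buyer payments minus matched costs in GSOM, and let $\Pi_B(\GBOM)$ be the expected matched values minus seller payments in GBOM.
Our benchmarks are
\[
  \OPTS=\E\max_{M\in\cF}\sum_{(i,j)\in M}\bigl(\Phi_i(\rho_i)-Q_j(\sigma_j)\bigr),\qquad
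  \OPTB=\E\max_{M\in\cF}\sum_{(i,j)\in M}\bigl(Q_i(\rho_i)-\Psi_j(\sigma_j)\bigr).
\]
These are also the optimal profits of one-sided auctions, but we will not need that fact.

The next proposition collects standard facts due to Myerson~\cite{Mye81} and Br\"ustle et al.~\cite{BCWZ17}.
Appendix~\ref{app:standard} checks them for arbitrary distributions.

\begin{proposition}[Standard facts]\label{prop:standard}
The following hold in every market.
\begin{enumerate}[label=(\roman*)]
  \item $R_i(t)\le\int_0^t\Phi_i$ and $K_j(t)\ge\int_0^t\Psi_j$ for $0\le t<1$.
  \item $\overline\phi_i(Q_i(t))=\Phi_i(t)\le Q_i(t)$ and $\overline\psi_j(Q_j(t))=\Psi_j(t)\ge Q_j(t)$ for $0<t<1$.
  \item GSOM and GBOM are DSIC, ex-post IR, and ex-ante WBB. Moreover, $\Pi_S(\GSOM)=\OPTS$ and $\Pi_B(\GBOM)=\OPTB$.
\end{enumerate}
\end{proposition}

By (ii), the GFT of each mechanism is at least the objective it maximizes, so
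\begin{equation}\label{eq:gft-opt}
  \E[\GFT(\GSOM)]\ge\OPTS,\qquad \E[\GFT(\GBOM)]\ge\OPTB .
\end{equation}

\section{An \texorpdfstring{$e$}{e}-Approximation for Matching Markets}\label{sec:approx}

Let $\mathcal M$ be GRO, which chooses between GSOM and GBOM by a fair coin independent of the reports.

\begin{theorem}[Main theorem]\label{thm:main}
In every finite matching market with downward-closed feasibility and independent nonnegative types of finite mean,
\begin{equation}\label{eq:main}
  \E[\GFT(\mathcal M)]\ \ge\ \frac{\OPTS+\OPTB}{2}\ \ge\ \frac1e\FB .
\end{equation}
The mechanism $\mathcal M$ is DSIC, ex-post IR, and ex-ante WBB.
\end{theorem}

The first inequality is \eqref{eq:gft-opt}, and the last sentence follows from Proposition~\ref{prop:standard}(iii).
It remains to prove the second inequality.
Throughout this section, $M^*$ is the first-best matching at the \emph{original} ranks $(\rho,\sigma)$.

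\subsection{A promotion coupling}

\begin{lemma}[Promotion]\label{lem:promotion}
For all $\theta,\eta\in(0,1)$,
\begin{align*}
  \OPTS&\ge\theta\eta\;\E\sum_{(i,j)\in M^*}\bigl(\Phi_i(\theta\rho_i)-Q_j(\eta\sigma_j)\bigr),\\
  \OPTB&\ge\theta\eta\;\E\sum_{(i,j)\in M^*}\bigl(Q_i(\theta\rho_i)-\Psi_j(\eta\sigma_j)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
All terms are integrable, since $\Phi_i(\theta)\le\Phi_i(\theta\rho_i)\le Q_i(\theta\rho_i)$ and $0\le Q_j(\eta\sigma_j)\le\Psi_j(\eta\sigma_j)\le\Psi_j(\eta)$.
Using fresh independent coins, promote each buyer with probability $\theta$ and each seller with probability $\eta$.
Set
\[
  \rho_i'=\begin{cases}\theta\rho_i&\text{if $i$ is promoted},\\ \theta+(1-\theta)\rho_i&\text{otherwise},\end{cases}
  \qquad
  \sigma_j'=\begin{cases}\eta\sigma_j&\text{if $j$ is promoted},\\ \eta+(1-\eta)\sigma_j&\text{otherwise}.\end{cases}
\]
Each new rank is uniform on $(0,1)$ and depends only on that agent's rank and coin.
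Thus $(\rho',\sigma')$ has the same law as $(\rho,\sigma)$, and we may compute $\OPTS$ at the new ranks.

Let $M'$ consist of the edges of $M^*$ with both endpoints promoted.
It is feasible because $\cF$ is downward closed.
Given $(\rho,\sigma)$, each edge of $M^*$ lies in $M'$ with probability $\theta\eta$.
Therefore
\[
  \OPTS\ge\E\sum_{(i,j)\in M'}\bigl(\Phi_i(\rho_i')-Q_j(\sigma_j')\bigr)
  =\theta\eta\;\E\sum_{(i,j)\in M^*}\bigl(\Phi_i(\theta\rho_i)-Q_j(\eta\sigma_j)\bigr).
\]
The same matching $M'$ gives the bound on $\OPTB$.
\end{proof}

\subsection{From the coupling to the approximation guarantee}

For $h\in[0,1]$, put $\theta=e^{-h}$ and $\eta=e^{h-1}$, and define
\[
  V(h)=\E\sum_{(i,j)\in M^*}Q_i(\theta\rho_i),\qquad
  C(h)=\E\sum_{(i,j)\in M^*}Q_j(\eta\sigma_j).
\]
Note that $\theta\eta=1/e$ and $\FB=V(0)-C(1)$.
The following lemma, proved in Section~\ref{subsec:derivative}, relates the virtual terms to the derivatives of $V$ and $C$.

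\begin{lemma}[Differential inequalities]\label{lem:derivative}
The functions $V$ and $C$ are absolutely continuous on $[0,1]$, and for almost every $h$,
\[
  V(h)-V'(h)\le\E\sum_{(i,j)\in M^*}\Phi_i(\theta\rho_i),\qquad
  C(h)+C'(h)\ge\E\sum_{(i,j)\in M^*}\Psi_j(\eta\sigma_j).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:promotion} and~\ref{lem:derivative} give, almost everywhere,
\[
  V-V'-C\le e\OPTS,\qquad V-C-C'\le e\OPTB .
\]
Let $H(h)=(1-h)V(h)+hC(h)$, so that $H(0)-H(1)=\FB$.
By the product rule,
\[
  -H'=(1-h)(V-V'-C)+h(V-C-C')\le e\bigl((1-h)\OPTS+h\OPTB\bigr).
\]
Integrating over $[0,1]$ yields $\FB\le\frac e2(\OPTS+\OPTB)$.
\end{proof}

\subsection{Proof of the differential inequalities}\label{subsec:derivative}

\begin{proof}[Proof of Lemma~\ref{lem:derivative}]
Fix all ranks except $\rho_i$.
By monotonicity, the ranks $\rho_i$ at which $M^*$ matches buyer $i$ form an initial interval of $(0,1)$.
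Its length $\tau_i$ is a measurable function of the other ranks.
Hence, for $f=Q_i$ or $f=\Phi_i$,
\begin{equation}\label{eq:threshold}
  \theta\,\E\bigl[f(\theta\rho_i)\1\{i\text{ is matched in }M^*\}\bigr]=\E\int_0^{\theta\tau_i}f(u)\dd u .
\end{equation}
Take $f=Q_i$ and sum over the buyers.
The substitution $u=e^{-s}\tau_i$ and Tonelli's theorem give
\[
  e^{-h}V(h)=\sum_i\E\int_0^{e^{-h}\tau_i}Q_i(u)\dd u
  =V(0)-\int_0^h\sum_i\E\bigl[R_i(e^{-s}\tau_i)\bigr]\dd s ,
\]
where $V(0)\le\sum_i\E[v_i]<\infty$.
So $V$ is absolutely continuous.
Differentiating, and then using Proposition~\ref{prop:standard}(i) and \eqref{eq:threshold}, we obtain
\[
  \theta\,(V-V')=\sum_i\E\bigl[R_i(\theta\tau_i)\bigr]
  \le\sum_i\E\int_0^{\theta\tau_i}\Phi_i(u)\dd u
  =\theta\,\E\sum_{(i,j)\in M^*}\Phi_i(\theta\rho_i).
\]

Seller $j$ is likewise matched on an initial interval of ranks, of length $\tau_j$.
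The same steps give
\[
  e^{h-1}C(h)=\sum_j\E\int_0^{e^{h-1}\tau_j}Q_j(u)\dd u
  =C(1)-\int_h^1\sum_j\E\bigl[K_j(e^{s-1}\tau_j)\bigr]\dd s ,
\]
where $C(1)\le\sum_j\E[c_j]<\infty$.
So $C$ is absolutely continuous, and
\[
  \eta\,(C+C')=\sum_j\E\bigl[K_j(\eta\tau_j)\bigr]
  \ge\sum_j\E\int_0^{\eta\tau_j}\Psi_j(u)\dd u
  =\eta\,\E\sum_{(i,j)\in M^*}\Psi_j(\eta\sigma_j).\qedhere
\]
\end{proof}

\begin{remark}[Role of the assumptions]
In the proof of \eqref{eq:main}, downward closedness is used only to make $M'$ feasible.
Independence makes the coupling preserve the prior and justifies \eqref{eq:threshold}.
Lemma~\ref{lem:derivative} asks only whether an agent is matched, so we never track how her partner depends on her type.
\end{remark}

\section{Tightness of the \texorpdfstring{$e$}{e}-Approximation}\label{sec:tight}

We now verify the example of~\cite{BWZ26}, with a slightly different value on its deterministic edge.
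All its revenue curves are concave and all its cost curves are convex, so its distributions are \emph{regular} and no ironing occurs.

\begin{theorem}[Tightness]\label{thm:tight}
For each $\varepsilon>0$ there is a market with regular distributions on $[0,1]$, vertex-disjoint edges, and one knapsack constraint, in which
\[
  \frac{\FB}{\frac12\bigl(\Pi_S(\GSOM)+\Pi_B(\GBOM)\bigr)}\ \ge\ \frac{\FB}{\E[\GFT(\mathcal M)]}\ \ge\ e-\varepsilon .
\]
\end{theorem}

\subsection{A single random trade}

For $L>0$, take one buyer and one seller with quantile functions
\[
  Q_B(t)=\min\{L,-\ln t\},\qquad Q_S(t)=L-Q_B(t).
\]
The curve $R(t)=\min\{Lt,-t\ln t\}$ is concave, and $K(t)=Lt-R(t)$ is convex.
Thus $\Phi(t)=L$ for $t\le e^{-L}$, $\Phi(t)=-\ln t-1$ for $t>e^{-L}$, and $\Psi=L-\Phi$.
Write $v=Q_B(\rho)$, $c=Q_S(\sigma)$, and $z_+=\max\{z,0\}$.

\begin{lemma}\label{lem:block}
Let $g=Le^{-L}$ and $d=(L/e+1)e^{-L}$. Then
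\[
  \E[(v-c)_+]=g,\qquad \E[(\Phi(\rho)-c)_+]=\E[(v-\Psi(\sigma))_+]<d .
\]
\end{lemma}

\begin{proof}
For $0<z<L$,
\[
  \Prb[v>z]=e^{-z},\qquad \Prb[c\le z]=e^{z-L},\qquad \Prb[\Phi(\rho)>z]=\max\{e^{-z-1},e^{-L}\}.
\]
If $x\le L$ and $y\ge0$, then $(x-y)_+=\int_0^L\1\{y\le z<x\}\dd z$.
By independence,
\[
  \E[(v-c)_+]=\int_0^Le^{-z}e^{z-L}\dd z=g,\qquad
  \E[(\Phi(\rho)-c)_+]\le\int_0^L(e^{-z-1}+e^{-L})e^{z-L}\dd z<d .
\]
Finally, $v-\Psi(\sigma)=\Phi(\sigma)-Q_S(\rho)$ has the same law as $\Phi(\rho)-c$.
\end{proof}

\subsection{Adding a knapsack constraint}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Choose $L$ with $g/d=eL/(L+e)>e-\varepsilon$.
Take $N$ independent, disjoint copies of the trade above, each of weight $1$.
Add a disjoint edge of weight $N$ whose buyer has value $Nd$ and whose seller has cost $0$.
These two agents have linear curves, so the edge scores $Nd$ in both GSOM and GBOM.
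A set of edges is feasible if its total weight is at most $N$.

Selecting every profitable copy is feasible, so $\FB\ge Ng$.
In either mechanism, the best set of copies scores a sum of $N$ bounded i.i.d.\ variables whose mean is less than $d$, by Lemma~\ref{lem:block}.
By the weak law of large numbers, each mechanism therefore selects the deterministic edge with probability $1-o(1)$ as $N\to\infty$.
GFT never exceeds $N\max\{L,d\}$, so $\E[\GFT(\mathcal M)]\le Nd+o(N)$.
This proves the second inequality for large $N$.

The first inequality follows from Proposition~\ref{prop:standard}(iii) and \eqref{eq:gft-opt}; the denominators are positive because $\OPTS,\OPTB\ge Nd$.
Dividing all types by $\max\{L,Nd\}$ puts them in $[0,1]$ without affecting regularity or either ratio.
\end{proof}

\section{Conclusion}

The $1/e$ guarantee for GRO follows from one coupling and one integration, and the constant is the probability that a first-best trade survives the coupling.
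We do not address the questions left in~\cite{BWZ26} about ordinary matching constraints and bilateral trade.
In the bilateral case, the worst-case fraction lies between $1/e$ and the upper bound of about $0.437$ due to Shang and Chen~\cite{SC26}.

\appendix

\section{Standard properties of GSOM and GBOM}\label{app:standard}

This appendix proves Proposition~\ref{prop:standard}.
The facts are known, and~\cite{BWZ26} relies on them as well.
We include proofs to cover atoms and gaps in the supports.
Agent indices are omitted where possible.

Since $Q$ is monotone and left-continuous, $R$ is upper semicontinuous and $K$ is lower semicontinuous.
We use the usual properties of the envelope of such a function: $\overline R$ is affine on each component of the open set $\{t\in(0,1):\overline R(t)>R(t)\}$, and $\overline R(1-)=R(1)$.
The analogous statements hold for $\underline K$, the second when $K(1)$ is finite.

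\subsection{Ironing}

\begin{proof}[Proof of (i)]
For a buyer, $t\mapsto\int_0^tQ$ is a concave majorant of $R$, so $0\le\overline R(t)\le\int_0^tQ$.
For a seller, $0\le\underline K\le K$.
Both envelopes therefore tend to zero at $0$, and $\int_0^t\Phi=\overline R(t)\ge R(t)$ and $\int_0^t\Psi=\underline K(t)\le K(t)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider a buyer and fix $a\in(0,1)$.
For $u\ge a$,
\[
  R(u)\le uQ(a)\le\overline R(a)+(u-a)Q(a).
\]
Replacing $\overline R$ on $[a,1]$ by its minimum with this line gives another concave majorant of $R$.
By minimality, $\overline R$ lies below the line on $[a,1]$.
Hence $\Phi(t)\le Q(a)$ for $t>a$, and letting $a\uparrow t$ gives $\Phi(t)\le Q(t)$.

Since $\Phi$ is nonincreasing, the identity $\overline\phi(Q(t))=\Phi(t)$ follows once $\Phi$ is constant on each level set of $Q$.
Let $a<b$ and $Q(a)=Q(b)=v$.
If $\overline R>R$ throughout $[a,b)$, then $\overline R$ is affine on an open interval containing $[a,b)$.
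Otherwise the concave function $\overline R(u)-uv$, which is nonnegative on $[0,b]$, vanishes at an interior point and hence on all of $[0,b]$.
In both cases $\Phi(a)=\Phi(b)$.

For a seller, apply the same argument to $-Q$ and $-K$.
\end{proof}

\subsection{Incentives and payments}

\begin{proof}[Proof of (iii)]
Fix all reports but one.
By monotonicity, the remaining agent's winning reports form an upper interval if she is a buyer and a lower interval if she is a seller.
The same matching is selected at all of them.
Every selected edge has nonnegative score, since otherwise deleting it would improve the objective.
In particular, a seller's threshold is finite.
Threshold payments therefore make both mechanisms DSIC and ex-post IR.

Next consider a buyer in GSOM, with the other reports fixed.
She wins exactly when her score lies in some upward-closed set $J\subseteq\mathbb R$.
Let $t$ be the measure of $\{u:\Phi(u)\in J\}$, which by (ii) is her winning probability.
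We claim that her expected payment is $\int_0^t\Phi$.
This is clear if $t=0$, so assume $t>0$, and read $Q(1)$ as $Q(1-)$.

Her threshold is at most $Q(t)$, because she wins with $Q(u)$ for every $u<t$.
For $v<Q(t)$, the set $\{u:Q(u)\le v\}$ is either empty, in which case report $v$ loses, or an interval with left endpoint $a\ge t$.
If $a>t$, then $\overline\phi(v)\le\Phi(a)\notin J$.
If $a=t$, then $R$ jumps down at $t$, so $\overline R>R$ on some interval $(t,t+\delta)$.
Then $\Phi$ is constant on that interval, and $\overline\phi(v)$ equals this constant, which is not in $J$.
Thus the threshold is exactly $Q(t)$.
Either $t=1$ or $\Phi$ is not constant near $t$, so $tQ(t)=R(t)=\overline R(t-)=\int_0^t\Phi$, as claimed.

After a change of sign, the same argument shows that a seller in GBOM receives $\int_0^t\Psi$ in expectation.
Here $t=1$ forces her costs to be bounded, since a winning cost is at most the largest reported value.

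Averaging over the other reports, the buyers in GSOM pay $\E\sum\Phi_i(\rho_i)$ in total, and the sellers in GBOM receive $\E\sum\Psi_j(\sigma_j)$, where the sums range over matched agents.
Each summand lies between $0$ and $\max_i v_i$, so these expectations are finite.
This gives $\Pi_S(\GSOM)=\OPTS$ and $\Pi_B(\GBOM)=\OPTB$.

Finally, suppose GSOM selects $(i,j)$.
At each winning report of $j$ it selects this same edge with nonnegative score, so $j$ receives at most $\Phi_i(\rho_i)$.
Similarly, if GBOM selects $(i,j)$, then $i$ pays at least $\Psi_j(\sigma_j)$.
Summing and comparing with the expected totals above proves ex-ante WBB.
\end{proof}

\end{document}
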